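# The theorems of Weyl and Bhatia–Davis in C\*-algebras of stable rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every C\*-algebra of stable rank one, we show that the distance between the unitary orbits of two positive elements equals their Cuntz spectral distance. The best previous general bound lost a factor of 4. We also give an exact formula for the distance between the orbits of any two unitaries in a unital C\*-algebra of stable rank one. For full-spectrum unitaries in simple algebras with strict comparison, it reduces to spectral measures and the de la Harpe–Skandalis determinant.

## 1. Introduction

For elements of a C\*-algebra $A$, put $d_U(x,y)=\inf\{\|wxw^*-y\|:w\in U(\tilde A)\}$. For positive $a,b$, put
$$d_W(a,b)=\inf\{r>0:(a-t-r)_+\precsim(b-t)_+,\ (b-t-r)_+\precsim(a-t)_+\ \text{ for all }t\ge0\},$$
where $\precsim$ is Cuntz subequivalence. For self-adjoint elements of a unital algebra, let $t$ range over $\mathbb R$. Weyl's theorem says that $d_U=d_W$ in $M_n$.

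### Previous results

In stable rank one, Ciuperca and Elliott [5] proved $d_W\le d_U\le8d_W$. Robert and Santiago [18] improved 8 to 4. Equality was known under further hypotheses, notably in the following cases.

- The algebra is simple, separable, exact, $\mathcal Z$-stable and of stable rank one, and $\sigma(a)=\sigma(b)=[0,1]$ (Jacelon–Strung–Toms [10, Theorem 4.1]).
- The algebra has stable rank one and real rank zero (Elliott–Liu [6]).
- The algebra is an inductive limit of certain low-dimensional type I algebras ([18], [10], and Cheong's work quoted in [10, Remark 3.3]).

Bhatia and Davis [2] proved the analogue of Weyl's theorem for unitary matrices. Hu–Lin [8] and Jacelon–Strung–Vignati [11] treat unitaries in simple algebras of real rank zero. The latter authors note that going beyond real rank zero requires an analysis of determinants. See [9] for a recent account.

The question of when $d_U(u,v)=0$ is settled for full-spectrum unitaries in simple nuclear $\mathcal Z$-stable algebras by the classification of embeddings [4]. Cantier [3] settled it for AF algebras, and showed that the Cuntz semigroup does not suffice in general.

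### New results

Following Robert [17], $A$ has *almost stable rank one* if every element of every hereditary subalgebra $C$ is a limit of invertible elements of $C+\mathbb C1$. Every algebra of stable rank one has this property.

**Theorem A.** *If $A$ has almost stable rank one, then $d_U(a,b)=d_W(a,b)$ for all $a,b\in A_+$. If $A$ is unital and has stable rank one, the same holds for all self-adjoint $a,b$.*

This removes simplicity, separability, exactness, $\mathcal Z$-stability and the spectral hypothesis from [10, Theorem 4.1]. It also removes real rank zero from [6]. Some hypothesis on $A$ is necessary, since the conclusion fails in $M_2(C(S^2))$ [18].

Now let $A$ be unital of stable rank one, and let $u,v\in U(A)$. Let $2\pi\rho(u,v)$ be the infimum of the lengths of paths in $U(A)$ from $u$ to a unitary conjugate of $v$. Then
$$d_U(u,v)=2\sin\big(\pi\min\{\rho(u,v),\tfrac12\}\big).\tag{1}$$
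Indeed, suppose $\|u-v\|=2\sin(\theta/2)$ with $0\le\theta\le\pi$. The spectrum of $vu^*$ contains $e^{i\theta}$ or $e^{-i\theta}$, so every path from $u$ to $v$ has length at least $\theta$. If $\theta<\pi$, the logarithm gives a path of length $\theta$.

If $[u]\ne[v]$ in $K_1(A)$, then $\rho=\infty$ and $d_U=2$. Otherwise $u$ and $v$ are homotopic [15]. Hence there is a *gauge* from $u$ to $v$, meaning a $C^1$ map $G:[0,1]\to U(A)$ with $G(1)u=vG(0)$.

Let $\mathrm{Cu}^\sim(A)\supseteq K_0(A)$ be the ordered semigroup of formal differences $c-m[1]$, with $c\in\mathrm{Cu}(A)$ and $m\in\mathbb N$ [16]. In Section 4 we attach to a gauge two *relative counting functions* $N_{v,u},N_{u,v}:\mathbb R^2\to\mathrm{Cu}^\sim(A)$. Changing the gauge only translates them by opposite elements of $K_0(A)$. If $u=e^{2\pi ia}$ and $v=e^{2\pi ib}$ with $a,b$ self-adjoint, one gauge gives the finite sum
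$$N_{v,u}(s,t)=\sum_{j\in\mathbb Z}\Big([(b+j-s)_+]+[(t-j-a)_+]-[1]\Big),\tag{2}$$
and $N_{u,v}$ is obtained by exchanging $a$ and $b$.

**Theorem B.** *Let $A$ be unital of stable rank one, and let $u,v$ be unitaries with the same $K_1$-class. For any gauge,*
$$\rho(u,v)=\inf\left\{r>0:\ \exists\kappa\in K_0(A)\ \forall t\in\mathbb R,\quad\begin{aligned}N_{v,u}(t,t+r)+\kappa&\ge0,\\N_{u,v}(t,t+r)-\kappa&\ge0\end{aligned}\right\}.\tag{3}$$

Together with (1), this computes $d_U$ for all pairs of unitaries, and in particular decides approximate unitary equivalence. In $M_n$, formula (3) matches the eigenvalues in cyclic order with an index shift $\kappa$, which is the Bhatia–Davis theorem. Optimal matching fails for general normal elements already in $M_3$ [7].

For a tracial state $\tau$, let $\mu_x^\tau$ be the spectral measure of a normal element $x$. Write $\{\cdot\}$ for the fractional part, and put
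$$M_u^\tau(t)=t-\int_{\mathbb T}\{t-\theta\}\,d\mu_u^\tau(e^{2\pi i\theta}),\qquad\Delta_\tau(G)=\frac1{2\pi i}\int_0^1\tau(G^*G')\,ds.$$
Thus $M_u^\tau$ is a distribution function for the periodic lift of $\mu_u^\tau$ to $\mathbb R$, and $\Delta_\tau(G)$ is the de la Harpe–Skandalis determinant of $G$.

By *strict comparison* we mean that $T(A)\neq\emptyset$, and that $x\le y$ in $\mathrm{Cu}(A)$ whenever $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(A)$.

**Theorem C.** *Let $A$ be simple and unital, with stable rank one and strict comparison.*

1. *If $a,b$ are self-adjoint and $\sigma(a)$ is connected, then $d_U(a,b)=\sup_\tau W_\infty(\mu_a^\tau,\mu_b^\tau)$, where $W_\infty$ is the $\infty$-Wasserstein distance.*
2. *If $G$ is a gauge from $u$ to $v$ and $\sigma(u)=\mathbb T$, then $\rho(u,v)$ is the infimum of the $r>0$ for which some $\kappa\in K_0(A)$ satisfies*
$$M_u^\tau(t-r)\le M_v^\tau(t)-\Delta_\tau(G)-\tau(\kappa)\le M_u^\tau(t+r)\quad\text{for all }t,\tau.\tag{4}$$

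Theorem C applies to every simple, unital, exact, finite, $\mathcal Z$-stable algebra [20]. For example, Haar unitaries $u,v\in\mathcal Z$ have $M_u(t)=M_v(t)=t-\frac12$, so
$$d_U(u,v)=|1-e^{2\pi i\Delta_\tau(G)}|.$$
In particular $d_U(u,\lambda u)=|1-\lambda|$ for $\lambda\in\mathbb T$, although the two spectral measures coincide.

**Method.** We move one spectral flag towards the other by many small steps, all in the same direction. Each step is an interlacing, so the estimates add up with no loss of constant. The steps come from a spatial form of the Riesz interpolation theorem of Antoine, Perera, Robert and Thiel [1], which we prove directly. Interpolation was used for this problem in real rank zero in [6, 8]. For unitaries we apply the same construction to periodic flags.

**Standard facts.** We use the following.

- **(F1)** Let $a,b\ge0$ and $\varepsilon>0$. If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$. If $a\precsim b$, then $(a-\varepsilon)_+=x^*x$ for some $x$ with $xx^*\in\overline{bAb}$. See [18, §2.1].
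- **(F2)** $d_W(a,b)\le d_U(a,b)\le\|a-b\|$ [18, Lemma 1].
- **(F3)** If $p$ is a projection and $[p]\le x$ in $\mathrm{Cu}(A)$, then $x=[p]+c$ for some $c$.
- **(F4)** In stable rank one, for a projection $p$, each of $x+[p]\le y+[p]$ and $x+c\le[p]\le y+c$ implies $x\le y$ [21, §4].

## 2. Moving flags

In this section $A$ has almost stable rank one. For $e\ge0$ and a positive contraction $f$, write $e\lhd f$ if $fe=e$. This relation is transitive, and for contractions it implies $e\le f$. The set
$$A_f=\{x\in A:fx=x=xf\}$$
is a hereditary subalgebra. For positive contractions $e,f$, write

- $e\Subset f$ if $e\lhd e'\lhd f$ for some positive contraction $e'\in A$;
- $e\prec f$ if there is a contraction $x\in A$, called a *witness*, with $x^*xe=e$ and $fx=x$.

The relation $\prec$ is unchanged if either side is conjugated by a unitary.

**Lemma 2.1.** *Let $e,e',f$ be positive contractions and $f'\ge0$, with $e\lhd e'\precsim f'\lhd f$. Then $e\prec f$, with a witness satisfying $x^*x=(2e'-1)_+$ and $xx^*\in\overline{f'Af'}$. In particular, $e\Subset f$ implies $e\prec f$.*

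This is immediate from (F1). The next lemma is a form of the unitary extension property in [19].

**Lemma 2.2.** *Let $x$ be a contraction in a hereditary subalgebra $C\subseteq A$. There is a unitary $w\in C+\mathbb C1$ such that $we=xe$ for every $e\in A$ with $x^*xe=e$.*

*Proof.* Choose invertibles in $C+\mathbb C1$ converging to $x$, and let $w_n$ be their unitary parts. Then $w_n|x|\to x$ and $w_n|x|w_n^*\to|x^*|$. Hence
$$y_n=x+(1-|x^*|)^{1/2}w_n(1-|x|)^{1/2}$$
satisfies $\|y_n-w_n\|\to0$. Fix $n$ for which $y=y_n$ is invertible.

If $x^*xe=e$, then $(1-|x|)^{1/2}e=0$ and $(1-|x^*|)^{1/2}xe=0$. Thus $ye=xe$ and $y^*ye=e$. Take $w=y|y|^{-1}$. ∎

**Lemma 2.3 (Insertion).** *Let $e,f,g,h$ be positive contractions with*
$$e\Subset f,\qquad e\prec h,\qquad g\prec f,\qquad g\prec h.$$
*There is a positive contraction $c$ with $e\Subset c\Subset f$ and $g\prec c\prec h$.*

*Proof.* Let $X=\{T\in A:hT=T=Tf\}$. We first construct two elements of $X$, one adapted to $e$ and one to $g$.

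Choose $e\lhd e'\lhd f$ and a witness $x_0$ for $e\prec h$. Then $S_0=x_0e'\in X$, and $k=S_0^*S_0\in A_f$ satisfies $ke=e$. Put
$$e_1=(2k-1)_+,\qquad S=S_0\max(k,\tfrac12)^{-1/2}.$$
Then $e\lhd e_1\in A_f$, and $S\in X$ is a contraction with $S^*Se_1=e_1$.

Let $y_1,y_2$ witness $g\prec h$ and $g\prec f$ respectively. Then $T_0=y_1y_2^*\in X$. The contraction $l=y_1^*T_0y_2$ satisfies $l^*lg=g$.

We now combine $S$ and $T_0$. Since $T_0S^*\in A_h$, there is an invertible $R\in A_h+\mathbb C1$ with $\|R-T_0S^*\|<1/10$. Put
$$T=T_0+(R-T_0S^*)S\in X.$$
Then $\|T-T_0\|<1/10$ and $Te_1=RSe_1$.

Choose $0<\eta<1/10$ with $2\eta\le\|R^{-1}\|^{-1}$. Let $T_1\in A$ be obtained by replacing $|T|$ with $(|T|-\eta)_+$ in the polar decomposition of $T$. Then $\|T_1-T\|\le\eta$. In a faithful representation, $\|Te_1\xi\|\ge2\eta\|e_1\xi\|$, and hence $\|T_1e_1\xi\|\ge\eta\|e_1\xi\|$. So $\eta^2e_1^2\le e_1T_1^*T_1e_1$, and
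$$e\lhd e_1\precsim|T_1|.\tag{5}$$
Also, $l_1=y_1^*T_1y_2$ satisfies $\|l_1-l\|<1/5$, so $\|l_1^*l_1-l^*l\|<1/2$. By (F1),
$$g\lhd(2l^*l-1)_+\precsim l_1^*l_1\precsim|T_1|.\tag{6}$$

Choose positive contractions in $C^*(|T|)\subseteq A_f$ with $|T_1|\lhd c_0\lhd c_1\lhd c_2$. By (5) and Lemma 2.1, $e\prec c_0$ has a witness $x$ with $x^*x,xx^*\in A_f$. Thus $x\in A_f$. Lemma 2.2 gives a unitary $w\in A_f+\mathbb C1$ with $we=xe$. Put $c=w^*c_1w$. Then
$$e\lhd w^*c_0w\lhd c\lhd w^*c_2w\lhd f.$$
Finally, Lemma 2.1 gives $g\prec c_1$ by (6). It also gives $c_1\prec h$, because $c_1\lhd c_2\precsim TT^*\lhd h$. Hence $g\prec c\prec h$. ∎

A *flag* is a sequence $(e_i)_{i\in\mathbb Z}$ of positive contractions with $e_{i+1}\Subset e_i$.

**Proposition 2.4.** *Let $(e_i)$ and $(g_i)$ be flags and $k\ge1$. Suppose $e_{i+k}\prec g_i$ and $g_{i+k}\prec e_i$ for all $i$. Then there is a flag $(c_i)$ such that:*

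*(a) $e_{i+k}\le c_i\le e_{i-k}$ for all $i$;*

*(b) for each $l\in\mathbb N$ there is $w\in U(\tilde A)$ with $g_{i+1}\le wc_iw^*\le g_i$ for $|i|\le l$.*

*If an automorphism $\alpha$ and an integer $n\ge1$ satisfy $\alpha(e_i)=e_{i+n}$ and $\alpha(g_i)=g_{i+n}$ for all $i$, we can also arrange $\alpha(c_i)=c_{i+n}$.*

*Proof.* For $j=0,\dots,2k-1$ we construct flags $(c_i^j)_i$ with
$$e_{i+k}\le c_i^j\le e_{i+k-j},\qquad g_{i+2k-j}\prec c_i^j\prec g_i.\tag{7}$$
Start with $c_i^0=e_{i+k}$. Given the flag for some $j\le2k-2$, apply Lemma 2.3 to
$$(e,f,g,h)=(c_i^j,\ c_{i-1}^j,\ g_{i+2k-j-1},\ g_i).$$
Here $e\prec h$ and $g\prec f$ follow from (7) at $i$ and $i-1$. The relation $g\prec h$ holds because $2k-j-1\ge1$. We obtain $c_i^{j+1}$ with
$$c_i^j\Subset c_i^{j+1}\Subset c_{i-1}^j,\qquad g_{i+2k-j-1}\prec c_i^{j+1}\prec g_i.$$
These elements satisfy (7) for $j+1$. They form a flag because $c_{i+1}^{j+1}\Subset c_i^j\Subset c_i^{j+1}$. In the equivariant case, make the choices for $0\le i<n$ and extend by $\alpha$.

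Put $c_i=c_i^{2k-1}$. Then (a) holds, and $g_{i+1}\prec c_i\prec g_i$.

Part (b) is an intertwining argument in the spirit of [5, 18]. List
$$g_{-l},\ c_{-l},\ g_{-l+1},\ c_{-l+1},\ \dots,\ c_l,\ g_{l+1}$$
as $f_0,f_1,\dots$. Then $f_{j+1}\prec f_j$ and $f_{j+2}\Subset f_j$. These relations persist when either flag is conjugated by a unitary. We show inductively that such conjugations achieve $f_m\lhd f_{m-1}\lhd\dots\lhd f_0$.

Assume this for $m$, and let $x$ witness $f_{m+1}\prec f_m$. If $m=0$, put $C=A$. Otherwise put $C=A_{f_{m-1}}$, choose $f_{m+1}\lhd e'\lhd f_{m-1}$, and replace $x$ by the witness $xe'\in C$.

Lemma 2.2 gives a unitary $w\in C+\mathbb C1$ with $wf_{m+1}w^*\lhd f_m$. This unitary commutes with $f_0,\dots,f_{m-1}$. Conjugating the flag containing $f_{m+1}$ by $w$ therefore preserves the earlier relations and completes the step.

At the end, conjugate both flags by one unitary to return $(g_i)$ to its original position. ∎

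## 3. Proof of Theorem A

Fix a continuous nondecreasing $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Put $\chi_1(t)=\min(1,3t_+)$. Then $\chi\lhd\chi_1\lhd\chi(\cdot+1)$.

By (F2) it suffices to prove $d_U\le d_W$, and both sides are continuous. Approximate $a,b$ by $yay,yby$, where $y$ is a positive function of $a+b$ vanishing near $0$. We may thus assume that there are positive contractions $d_1\lhd d_2\lhd\cdots$ in $A$ with $a,b\lhd d_1$.

Let $r>d_W(a,b)$, $n\in\mathbb N$ and $k=\lceil nr\rceil+1$. Define flags by
$$e_i=\chi(na-i),\quad g_i=\chi(nb-i)\quad(i\ge0),\qquad e_{-j}=g_{-j}=d_{2j}\quad(j\ge1).$$
For $i\ge0$,
$$e_{i+k}\lhd\chi_1(na-i-k)\precsim\big(a-\tfrac{i+k}n\big)_+\precsim\big(b-\tfrac{i+1}n\big)_+\lhd g_i.\tag{8}$$
So $e_{i+k}\prec g_i$. For $i<0$ this holds because $e_{i+k}\Subset e_i=g_i$. Symmetrically, $g_{i+k}\prec e_i$.

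Take $(c_i)$ from Proposition 2.4. All three flags vanish for large $i$. Put
$$a'=\frac1n\sum_{i\ge0}e_i,\qquad b'=\frac1n\sum_{i\ge0}g_i,\qquad c=\frac1n\sum_{i\ge0}c_i.$$
Functional calculus gives $\|a-a'\|\le1/n$ and $\|b-b'\|\le1/n$. Summing the inequalities in (a) gives $-k/n\le c-a'\le k/n$. Summing those in (b), with $l$ large, gives $0\le b'-wcw^*\le1/n$. Therefore
$$d_U(a,b)\le\frac{k+3}n\le r+\frac5n.$$
Let $n\to\infty$ and $r\downarrow d_W(a,b)$. The self-adjoint case follows by adding the same scalar to both elements. ∎

## 4. Relative counting functions

From now on $A$ is unital of stable rank one. We use the basic theory of regular operators on Hilbert modules [12]. As in the theory of spectral flow, we encode a unitary as a boundary condition.

Let $H=L^2[0,1]\otimes A$ and $J=\mathcal K(H)$, so that $\mathrm{Cu}(J)=\mathrm{Cu}(A)$. The algebra $C([0,1],A)$ acts on $H$ by left multiplication. Put $z(s)=e^{2\pi is}$. The functions $z^j$, $j\in\mathbb Z$, form an orthonormal basis of $H$.

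Let $D_u$ be the closure of $\frac1{2\pi i}\frac d{ds}$ on the $C^1$ functions satisfying $\xi(1)=u\xi(0)$. It is symmetric. Solving $(D_u\pm i)\xi=\eta$ by variation of constants shows that it is self-adjoint and regular, with resolvents in $J$. The construction is natural in $(A,u)$.

For $A=\mathbb C$, the eigenvectors of $D_u$ are $\epsilon_\lambda(s)=e^{2\pi i\lambda s}$, where $e^{2\pi i\lambda}=u$. In general we have $zD_uz^*=D_u-1$. For a gauge $G$ from $u$ to $v$,
$$G^*D_vG=D_u+\tfrac1{2\pi i}G^*G'.\tag{9}$$

Put $\overline{\mathbb R}=[-\infty,\infty]$ and
$$B=B_u=J+\{f(D_u):f\in C(\overline{\mathbb R})\}.$$
For $x\in J$, the conjugates $z^j(f(D_u)+x)z^{-j}$ converge strongly to $f(\mp\infty)$ as $j\to\pm\infty$. So there is an extension
$$0\to J\to B\xrightarrow{\ \mathrm{ev}\ }\mathbb C^2\to0,\qquad\mathrm{ev}(f(D_u))=(f(-\infty),f(+\infty)).$$
The ideal and quotient have stable rank one, and the quotient has connected stable rank one. Hence $B$ has stable rank one [14, Theorem 4.11]. Conjugation by $z$ is an automorphism of $B$.

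**Lemma 4.1.** *Let $E=D_u+V$ and $E'=D_u+V'$, with $V,V'\in\mathcal L(H)$ self-adjoint.*

*(a) $f(E)-f(D_u)\in J$ for all $f\in C(\overline{\mathbb R})$.*

*Write $[E>t]$ and $[E<t]$ for the classes $[f(E)]\in\mathrm{Cu}(B)$, where $f\ge0$ is nonzero exactly on $(t,\infty]$ and $[-\infty,t)$ respectively.*

*(b) If $r>\|V-V'\|$, then $[E>t+r]\le[E'>t]$.*

*Proof.* For $R>0$ let
$$h_R(x)=R\arctan(x/R)=R\int_R^\infty\operatorname{Re}\,(x+iy)^{-1}\,dy.$$
The difference $(E+iy)^{-1}-(E'+iy)^{-1}$ lies in $J$ and has norm at most $\|V-V'\|/y^2$. So $h_R(E)-h_R(E')$ lies in $J$ and has norm at most $\|V-V'\|$.

Since $h_R$ and $1$ generate $C(\overline{\mathbb R})$, (a) follows. For (b), choose $R$ with $h_R(t+r)-h_R(t)>\|V-V'\|$, and apply (F2) to $h_R(E)$ and $h_R(E')$. ∎

Functional calculus also gives
$$[E>t]+[E<t]\le[1_B]\le[E>s]+[E<t]\qquad(s<t).\tag{10}$$

Call a pair $e,f\in B_+$ *admissible* if $\mathrm{ev}(e)=(0,1)$ and $\mathrm{ev}(f)=(1,0)$. Then $e+f-1\in J$. Hence $e+f+Q$ is invertible when $Q$ is the projection onto a sufficiently large finite set of basis vectors. By (F3),
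$$[e]+[f]+m[1_A]=[1_B]+c\tag{11}$$
for some $m\in\mathbb N$ and $c\in\mathrm{Cu}(B)$. The image of $c$ in $\mathrm{Cu}(\mathbb C^2)$ is zero, so $c\in\mathrm{Cu}(J)$. Define
$$I([e],[f])=c-m[1_A]\in\mathrm{Cu}^\sim(A).$$
By (F4), this is independent of $m$ and $c$.

**Definition 4.2.** For a gauge $G$ from $u$ to $v$, put $D=D_u$ and $F=G^*D_vG$. Define
$$N_{v,u}(s,t)=I([F>s],[D<t]),\qquad N_{u,v}(s,t)=I([D>s],[F<t]).$$

**Lemma 4.3.** *Let $L\in\mathcal L(H)$ be a unitary commuting with $B$ modulo $J$. There is $\kappa_L\in K_0(A)$ such that, for all admissible pairs,*
$$I([LeL^*],[f])=I([e],[f])+\kappa_L,\qquad I([e],[LfL^*])=I([e],[f])-\kappa_L.$$

*Proof.* Let $B'\subseteq M_2(B)$ be the preimage of the corner of $M_2(\mathbb C^2)$ cut out by $\operatorname{diag}((0,1),(1,0))$. It is a full hereditary subalgebra, and $\operatorname{diag}(L,1)$ normalises it. This gives an automorphism $\theta$ of $\mathrm{Cu}(B')=\mathrm{Cu}(B)$.

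The map $\theta$ fixes $\mathrm{Cu}(J)$ pointwise, fixes $[f]$, and sends $[e]$ to $[LeL^*]$. It sends classes of projections to classes of projections, and it induces the identity on $\mathrm{Cu}(\mathbb C^2)$.

By exactness of $K_0$ and cancellation, $\theta[1_B]+[q]=[1_B]+[p]$ for some projections $p,q$ over $A$. Applying $\theta$ to (11) proves the first formula, with $\kappa_L=[p]-[q]$.

The automorphism $\operatorname{Ad}L$ of $B$ fixes $\mathrm{Cu}(J)$ and $[1_B]$. So $I([LeL^*],[LfL^*])=I([e],[f])$, and the second formula follows from the first. ∎

For two gauges $G_1,G_2$, we have $F_2=LF_1L^*$ with $L=G_2^*G_1$. By Lemma 4.1(a), $L$ commutes with $B$ modulo $J$. Thus a change of gauge translates $N_{v,u}$ and $N_{u,v}$ by $\kappa_L$ and $-\kappa_L$. In particular, the right side of (3) does not depend on the gauge.

### Recovering the unitary

The following construction is modelled on Rieffel's projections [13]. Fix a continuous $\phi\ge0$ supported in $[-\frac14,\frac54]$, with $\sum_j\phi(t+j)^2=1$. Then $\phi=1$ on $[\frac14,\frac34]$. Put
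$$\beta_0(t)=e^{2\pi it}\phi(t)^2,\qquad\beta_1(t)=e^{2\pi it}\phi(t)\phi(t-1).$$
The function $\beta_1$ is supported in $[\frac34,\frac54]$. For $E$ as in Lemma 4.1, define
$$\Omega(E)=\beta_0(E)+\beta_1(E)z+z^*\beta_1(E)\in J.$$

**Lemma 4.4.** *If $F=G^*D_vG$ for a gauge $G$, then $\Omega(F)=\eta v\eta^*$ for an adjointable isometry $\eta:A\to H$.*

*Proof.* For $\zeta\in\mathbb T$, put $\xi_\zeta=\sum_{e^{2\pi i\lambda}=\zeta}\phi(\lambda)\epsilon_\lambda$. This is a unit vector depending continuously on $\zeta$. Since $z\epsilon_\lambda=\epsilon_{\lambda+1}$, comparing matrix entries gives $\Omega(D_\zeta)=\xi_\zeta\zeta\xi_\zeta^*$.

By naturality under the map $C(\mathbb T)\to A$ determined by $v$, we get $\Omega(D_v)=\xi v\xi^*$ with $\xi^*\xi=1$. Since $G$ commutes with $z$, we may take $\eta=G^*\xi$. ∎

## 5. Proof of Theorem B

Let $r_0$ denote the right side of (3).

### The inequality $r_0\le\rho$

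Let $r>\rho(u,v)$. After smoothing and reparametrising, there is a $C^1$ path $\gamma$ from $u$ to some $w^*vw$ with $\|\gamma'\|_\infty<2\pi r$. Use the gauge $G=w\gamma u^*$.

By (9), we can choose $r'$ with $\|F-D\|<r'<r$. By (10) and Lemma 4.1(b),
$$[1_B]\le[D>t+r']+[D<t+r]\le[F>t]+[D<t+r].$$
So $N_{v,u}(t,t+r)\ge0$. Symmetrically, $N_{u,v}(t,t+r)\ge0$. Hence $r_0\le r$.

### The inequality $\rho\le r_0$

Suppose that $r$ and $\kappa=[p]-[q]$ satisfy the conditions in (3), where $p,q\in M_l(A)$ are projections. The first condition and (10) give
$$[D>t+r]+[D<t+r]+[q]\le[1_B]+[q]\le[F>t]+[D<t+r]+[p].$$
Apply (F4), and treat the second condition in the same way. For all $t$ we obtain
$$[D>t+r]+[q]\le[F>t]+[p],\qquad[F>t+r]+[p]\le[D>t]+[q].\tag{12}$$

**Step 1: a periodic flag.** Put
$$\hat H=H\oplus pA^l\oplus qA^l,\qquad\hat B=\mathcal K(\hat H)+B,\qquad\hat z=z\oplus1\oplus1,$$
where $B$ acts on the first summand. The algebra $\hat B$ is unital and contains $B$ as a full corner. It has stable rank one for the same reason as $B$, and $\alpha=\operatorname{Ad}\hat z$ is an automorphism of it.

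Fix $n\in\mathbb N$ and let $k=\lceil nr\rceil+1$. Put $e_i=\chi(nD-i)$ and $g_i=\chi(nF-i)$. The flags
$$e_i\oplus0\oplus1\qquad\text{and}\qquad g_i\oplus1\oplus0$$
are shifted $n$ places by $\alpha$. By (12) and the argument of (8), they satisfy the hypotheses of Proposition 2.4.

By part (a) of that proposition, the resulting flag has the form $c_i\oplus0\oplus1$, where $c_i\in B$ and
$$c_{i+1}\lhd c_i,\qquad e_{i+k}\le c_i\le e_{i-k},\qquad zc_iz^*=c_{i+n}.\tag{13}$$
Let $W_n\in U(\hat B)$ be the unitary given by part (b) for $|i|\le n^2$.

**Step 2: the operator defined by this flag.** Put $\ell_i(t)=\min(1,(nt-i)_+)$. The $c_i$ commute. Every character of $C^*(1,c_i:i\in\mathbb Z)$ sends $(c_i)$ to $(\ell_i(t))$ for a unique $t\in\overline{\mathbb R}$. So there is a unital homomorphism $\psi:C(\overline{\mathbb R})\to B$ with $\psi(\ell_i)=c_i$.

By (13), the dense submodule
$$H_0=\{\xi\in H:e_j\xi=0\text{ and }e_{-j}\xi=\xi\text{ for some }j\in\mathbb N\}$$
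is unchanged if $e$ is replaced by $c$. It therefore equals both $\{f(D)\xi:f\in C_c(\mathbb R),\ \xi\in H\}$ and $\psi(C_c(\mathbb R))H$. Thus $\psi$ is nondegenerate on $C_0(\mathbb R)$, and it is the functional calculus of a self-adjoint regular operator $E_n$. The submodule $H_0$ is a core for both $D$ and $E_n$.

For $R\in\mathbb N$, let
$$\theta_R(t)=\max(-R,\min(t,R))=-R+\frac1n\sum_{-nR\le i<nR}\ell_i(t).$$
Replacing each $\ell_i(t)$ by $\chi(nt-i)$ changes this function by at most $1/n$. Summing (13) therefore gives
$$\|\theta_R(E_n)-\theta_R(D)\|\le\frac{k+1}n\le r+\frac3n.$$
Letting $R\to\infty$ on $H_0$, we find that $E_n=D+V_n$, with $V_n\in\mathcal L(H)$ self-adjoint and $\|V_n\|\le r+3/n$. By (13), $zE_nz^*=E_n-1$. So $V_n$ commutes with $z$.

Define unital homomorphisms $C(\overline{\mathbb R})\to\hat B$ by
$$\Phi_n(f)=f(E_n)\oplus f(-\infty)\oplus f(+\infty),\qquad\Psi(f)=f(F)\oplus f(+\infty)\oplus f(-\infty).$$
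The choice of $W_n$ gives $\|W_n\Phi_n(\theta_R)W_n^*-\Psi(\theta_R)\|\le2/n$ for $R\le n$. The functions $\theta_R$ separate points, so
$$W_n\Phi_n(f)W_n^*\to\Psi(f)\qquad(f\in C(\overline{\mathbb R})).\tag{14}$$

**Step 3: making the conjugation periodic.** We claim that there are unitaries $W_n'\in\hat B$ with
$$W_n'\Omega(E_n)W_n'^*\to\Omega(F).\tag{15}$$

Work in the sequence algebra of $\mathcal L(\hat H)$. Its subalgebra $\hat B_\infty=\ell^\infty(\hat B)/c_0(\hat B)$ has stable rank one, because every element $x\in\hat B$ is a limit of elements $w|x|$ with $w$ unitary. Put $W=(W_n)$ and
$$Y=W\hat zW^*\hat z^*=W\alpha(W^*)\in U(\hat B_\infty).$$
Both $\Phi_n$ and $\Psi$ intertwine $f\mapsto f(\cdot-1)$ with $\alpha$. By (14), $Y\hat z$ and $\hat z$ therefore act in the same way on the range of $\Psi$. So $Y$ commutes with that range. Also by (14),
$$\big(W_n\Omega(E_n)W_n^*\big)_n=\Psi(\beta_0)+\Psi(\beta_1)Y\hat z+(Y\hat z)^*\Psi(\beta_1).\tag{16}$$

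Fix $0<\delta<1/4$. Choose $f_\pm:\overline{\mathbb R}\to[0,1]$ continuous, with $f_-f_+=0$, $f_-=1$ on $[-\infty,\frac12-\delta]$, and $f_+=1$ on $[\frac12+\delta,\infty]$. The element $x=\Psi(f_-)+Y\Psi(f_+)$ satisfies $x^*x=\Psi(f_-^2+f_+^2)$. Lemma 2.2 gives $S\in U(\hat B_\infty)$ with
$$S\Psi(f)=\begin{cases}\Psi(f)&\text{if }\operatorname{supp}f\subseteq[-\infty,\frac12-\delta],\\ Y\Psi(f)&\text{if }\operatorname{supp}f\subseteq[\frac12+\delta,\infty].\end{cases}$$

For positive $f$ of either kind, applying this to $f^{1/2}$ gives $S\Psi(f)S^*=\Psi(f)$. So $S$ commutes with $\Psi(f)$ whenever $f$ is constant on $[\frac12-\delta,\frac12+\delta]$. The function $\beta_0$ is within $2\pi\delta$ of such a function, so
$$\|S\Psi(\beta_0)S^*-\Psi(\beta_0)\|\le4\pi\delta.$$

Now let $\beta$ be $\beta_1$ or $\bar\beta_1$. We have $\Psi(\beta)\hat z=\hat z\Psi(\beta(\cdot+1))$, and $\beta(\cdot+1)$ is supported in $[-\frac14,\frac14]$. Hence
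$$S\Psi(\beta)\hat zS^*=S\Psi(\beta)\hat z=\Psi(\beta)Y\hat z.$$
Use this identity for $\beta_1$ and its adjoint for $\bar\beta_1$. It follows that $S\Omega(F)S^*$ is within $4\pi\delta$ of the element (16).

Lifting $S$ to a sequence of unitaries gives $\limsup_n d_U(\Omega(E_n),\Omega(F))\le4\pi\delta$, with $d_U$ computed in $\hat B$. Since $\delta$ was arbitrary, (15) follows.

**Step 4: returning to $A$.** Let $V\in\mathcal L(H)$ be self-adjoint and commute with $z$. Expand $V1=\sum_jz^ja_j$ in $H$, and form the Fejér means
$$V^{(m)}(s)=\sum_{|j|<m}\Big(1-\frac{|j|}m\Big)e^{2\pi ijs}a_j.$$
We have $V^{(m)}(s)=\langle\omega_s,V\omega_s\rangle$ for the unit vector $\omega_s=m^{-1/2}\sum_{j=0}^{m-1}e^{-2\pi ijs}z^j$. So $V^{(m)}\in C([0,1],A)$ is self-adjoint, with norm at most $\|V\|$.

Moreover $V^{(m)}1\to V1$. Since all these operators commute with $z$, we get $V^{(m)}\to V$ strongly. The resolvent of $D+V$ is compact, so the resolvent identity gives norm convergence of the resolvents. Hence $\Omega(D+V^{(m)})\to\Omega(D+V)$.

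We can therefore choose self-adjoint $\tilde V_n\in C([0,1],A)$ with
$$\|\tilde V_n\|\le r+3/n,\qquad\|\Omega(D+\tilde V_n)-\Omega(E_n)\|<1/n.$$
Solve $G_n'=2\pi iG_n\tilde V_n$ with $G_n(0)=1$, and put $v_n=G_n(1)u$. The unitary path $G_n(s)u$ joins $u$ to $v_n$ and has length at most $2\pi(r+3/n)$. Also, $G_n$ is a gauge, and $D+\tilde V_n=G_n^*D_{v_n}G_n$ by (9).

By Lemma 4.4 and (15), there are adjointable isometries $\eta_n,\eta:A\to\hat H$ with $\eta_nv_n\eta_n^*\to\eta v\eta^*$. Multiplying by adjoints gives $\eta_n\eta_n^*\to\eta\eta^*$. So the elements $x_n=\eta^*\eta_n\in A$ satisfy
$$x_n^*x_n\to1,\qquad x_nx_n^*\to1,\qquad x_nv_nx_n^*\to v.$$
Taking unitary parts gives $d_U(v_n,v)\to0$. Thus $\rho(v_n,v)\to0$ by (1), and $\rho(u,v)\le r$. ∎

## 6. Explicit formulas

**Proof of (2).** Let $u=e^{2\pi ia}$ and $v=e^{2\pi ib}$. Put $K_a(s)=e^{2\pi isa}$ and $K_b(s)=e^{2\pi isb}$, and use the gauge $K_bK_a^*$.

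Conjugation by $K_a^*$ carries $B_u$ onto $B_1$ and fixes $\mathrm{Cu}(J)$. It carries $D$ and $F$ to $D_1+a$ and $D_1+b$. In the basis $(z^j)$, these operators are $\bigoplus_j(j+a)$ and $\bigoplus_j(j+b)$.

For large $|j|$, one of $(b+j-s)_+$ and $(t-j-a)_+$ is zero and the other is at least $1$. These tails cancel the corresponding part of $1_B$ in (11), leaving (2). ∎

**Lemma 6.1.** *For any gauge $G$ from $u$ to $v$ and any tracial state $\tau$,*
$$\begin{aligned}d_\tau N_{v,u}(s,t)&=M_u^\tau(t-)-M_v^\tau(s)+\Delta_\tau(G),\\ d_\tau N_{u,v}(s,t)&=M_v^\tau(t-)-M_u^\tau(s)-\Delta_\tau(G),\end{aligned}$$
*where $t-$ denotes the left limit.*

*Proof.* Definition 4.2 is natural under unital homomorphisms. We may therefore replace $A$ by the finite von Neumann algebra $\pi_\tau(A)''$, which has stable rank one. There we can write $u=e^{2\pi ia}$ and $v=e^{2\pi ib}$.

First take the gauge $K_bK_a^*$, whose determinant is $\tau(b)-\tau(a)$. Counting the integers in (2) gives
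$$d_\tau N_{v,u}(s,t)=\tau(\lceil t-a\rceil-1)-\tau(\lfloor s-b\rfloor).$$
Since $\tau(\lfloor t-a\rfloor)=M_u^\tau(t)-\tau(a)$, and likewise for $b$, this is the first formula. The second is symmetric.

For an arbitrary gauge $G$, conjugation by $K_a^*$ carries $F$ to $L(D_1+b)L^*$, where $L=K_a^*G^*K_b$ is a loop. By Lemma 4.3, the two counting functions change by $\pm\kappa_L$. Apply that lemma to the pair $(P,1-P)$, where $P\in B_1$ is the projection onto the span of the $z^j$ with $j\ge0$. This gives
$$\kappa_L=[LPL^*]-[P]\in K_0(J)\subseteq K_0(B_1).$$

Both this class and $\Delta_\tau(L)$ make sense for matrix-valued loops. They are homotopy invariant and additive under direct sums, so they define homomorphisms on $K_1(C(\mathbb T,A))$.

By Bott periodicity, this group is generated by constant loops and by the loops $zp+1-p$. Both homomorphisms vanish on constant loops. On $zp+1-p$ their values are $-[p]$ and $\tau(p)$. Hence
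$$\tau(\kappa_L)=-\Delta_\tau(L)=\Delta_\tau(G)-\big(\tau(b)-\tau(a)\big),$$
which is the required correction. ∎

**Proof of Theorem C.** All tracial states on $A$ are faithful.

(1) On the real line, $W_\infty(\mu,\nu)$ is the infimum of the $r>0$ such that
$$\mu(t+r,\infty)\le\nu(t,\infty)\quad\text{and}\quad\nu(t+r,\infty)\le\mu(t,\infty)\qquad\text{for all }t.$$
Applying $d_\tau$ to the definition of $d_W$ gives $\sup_\tau W_\infty(\mu_a^\tau,\mu_b^\tau)\le d_W(a,b)$.

Conversely, let $r$ exceed this supremum, and let $\varepsilon>0$. We claim that
$$(a-t-r-\varepsilon)_+\precsim(b-t+\varepsilon)_+,\qquad(b-t-r)_+\precsim(a-t+\varepsilon)_+.$$

The first relation follows from strict comparison if $\sigma(a)$ meets $(t+r,t+r+\varepsilon)$. Otherwise connectedness leaves two cases. If $a\le t+r$, the left side is zero. If $a\ge t+r+\varepsilon$, then $\mu_b^\tau(t,\infty)=1$, so $b\ge t$ and the right side is invertible.

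The second relation follows from strict comparison if $\sigma(a)$ meets $(t-\varepsilon,t)$. If $a\ge t$, its right side is invertible. If $a\le t-\varepsilon$, then $\mu_b^\tau(t+r,\infty)=0$, so its left side is zero.

Thus $d_W(a,b)\le r+2\varepsilon$, and Theorem A completes the proof.

(2) Suppose that $r$ and $\kappa$ satisfy the conditions in (3). Applying $d_\tau$, Lemma 6.1 and the monotonicity of $M^\tau$ gives (4).

Conversely, suppose that (4) holds, and let $r'>r$. Since $\sigma(u)=\mathbb T$, each $M_u^\tau$ is strictly increasing. By Lemma 6.1 and (4), for all $t$ and $\tau$,
$$\begin{aligned}d_\tau\big(N_{v,u}(t,t+r')+\kappa\big)&\ge M_u^\tau((t+r')-)-M_u^\tau(t+r)>0,\\ d_\tau\big(N_{u,v}(t,t+r')-\kappa\big)&\ge M_u^\tau((t+r'-r)-)-M_u^\tau(t)>0.\end{aligned}$$
By strict comparison, an element $c-m[1]$ that is strictly positive on every trace satisfies $c-m[1]\ge0$. Theorem B now gives $\rho(u,v)\le r'$. ∎
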